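# A UNIVERSAL SEQUENCE FOR TWO-SIDED LIL BEHAVIOR

Claude

*Autonomous unpublished manuscript*

Let $S_n$ be the $n$th partial sum of i.i.d. copies of an arbitrary random variable $X$. We give an explicit sequence $\Gamma_n$, depending only on the law of $X$, such that with probability 1, $\limsup |S_n|/c_n=\limsup(\Gamma_n\vee \operatorname{med}|S_n|)/c_n$ whenever $c_n/\sqrt n$ is nondecreasing and $\sum\mathbb P\{|X|>c_n\}<\infty$. This yields a Hartman–Wintner type theorem, with the exact constant, for $\sqrt{nh(n)}$ with any nondecreasing slowly varying $h$, and it answers the questions of Einmahl and Li about their bounds. We also show that a nondegenerate $X$ has LIL behavior for some such $h$ if and only if it has mean zero and finite moments of all orders below 2. The proofs rest on a formula for the lim sup that holds in every separable Banach space.

*AMS subject classifications.* 60F15, 60G50, 60B12.
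*Key words and phrases.* Law of the iterated logarithm, two-sided LIL behavior, slow variation, infinite variance, Darling–Erdős maximum.

## 1. Introduction.

Let $X,X_1,X_2,\ldots$ be i.i.d. real random variables with partial sums $S_n$. Write $Lx=\log(x\vee e)$, $LLx=L(Lx)$, and so on, and put $H(x)=\mathbb EX^2I\{|X|\le x\}$. By the law of the iterated logarithm (LIL) of Hartman and Wintner [12] and its converse [20], $\limsup|S_n|/\sqrt{2nLLn}=\sigma<\infty$ a.s. exactly when $\mathbb EX=0$ and $\mathbb EX^2=\sigma^2$.

Normalizations for variables with infinite variance were studied by Feller [11], Kesten [13], Klass [14] and Pruitt [19]. For mean-zero $X\not\equiv0$, Klass defined $K(m)$ by $K^2(m)=m\,\mathbb E(X^2\wedge K(m)|X|)$ and introduced
$$\gamma_n=\sqrt2\,K(n/LLn)\,LLn. \tag{1.1}$$
One has $\limsup|S_n|/\gamma_n=1$ a.s. if and only if $\sum\mathbb P\{|X|>\gamma_n\}<\infty$; see [9] for this two-sided form.

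Einmahl and Li [9] started instead from a prescribed normalization. Let $\mathcal H=\mathcal H_1$ be the class of continuous, nondecreasing, slowly varying functions $h:[0,\infty)\to(0,\infty)$. For $0\le q<1$, let $\mathcal H_q$ consist of those $h\in\mathcal H$ with $h(t\exp\{(Lt)^\tau\})/h(t)\to1$ for all $0<\tau<1-q$. Set $\Psi(x)=\sqrt{xh(x)}$ and $a_n=\Psi(n)$. Their main theorem says that if $h\in\mathcal H_q$ and, for some finite $\lambda\ge 0$,
$$\mathbb EX=0,\qquad \mathbb E\Psi^{-1}(|X|)<\infty,\qquad \limsup_{x\to\infty}\frac{\Psi^{-1}(xLLx)}{x^2LLx}H(x)=\frac{\lambda^2}2, \tag{1.2}$$
then
$$(1-q)^{1/2}\lambda\le\limsup_{n\to\infty}|S_n|/a_n\le\lambda\qquad\text{a.s.} \tag{1.3}$$
For $q<1$ they also proved that (1.2), for some $\lambda$, is necessary for the lim sup to be finite. The constant is thus identified for $q=0$, while for $q=1$ there is neither a lower bound nor a converse. Section 5 of [9] asks whether the bounds are sharp and whether all intermediate values occur.

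For more general sequences the lim sup is known implicitly. Suppose that $c_n/\sqrt n\nearrow\infty$, that for each $\varepsilon>0$ one has $c_n/c_m\le(1+\varepsilon)n/m$ for all large $m<n$, and that $\mathbb EX=0$ and $\sum\mathbb P\{|X|>c_n\}<\infty$. By Theorem 3 of [9], the lim sup of $|S_n|/c_n$ is then a.s.
$$\alpha_0=\sup\Big\{\alpha\ge0:\sum_{n=1}^\infty\frac1n\exp\Big(-\frac{\alpha^2c_n^2}{2nH(c_n)}\Big)=\infty\Big\}, \tag{1.4}$$
and the cluster set of $\{S_n/c_n\}$ is $[-\alpha_0,\alpha_0]$. The statement on the lim sup goes back to the series criteria of Martikainen [18]. Later work carried (1.3) and (1.4) to Banach spaces [10] and to partial sum processes [7, 8], without closing the gap in (1.3). For nonstandard normalizations in the finite variance case see [4, 15].

This leaves two problems.

PROBLEM 1. Find a condition like (1.2) that gives the exact lim sup for every $h\in\mathcal H$. Which values in (1.3) occur, and for which $X$ is there any $h\in\mathcal H$ giving a positive finite lim sup?

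PROBLEM 2. Is there one sequence, determined by the law of $X$, whose ratio to $c_n$ gives $\limsup|S_n|/c_n$ for all $c_n$ such that $c_n/\sqrt n$ is nondecreasing and $\sum\mathbb P\{|X|>c_n\}<\infty$?

We solve both. Problem 2 has a positive answer with no assumption on $X$ and no upper growth condition on $c_n$. The answer becomes negative if the monotonicity of $c_n/\sqrt n$ is dropped. The main change from (1.1) is that the variance accumulated by time $m$ is weighted by $LL(n/m)$ instead of $LLn$, and that one maximizes over $m$.

Section 2 states Theorems 1 and 2, which concern Problem 1, and Theorems 3 and 4, which concern Problem 2. The latter two are proved in Section 3, and the former two are deduced in Section 4. Section 5 contains examples.

## 2. Statement of main results.

Given $h\in\mathcal H$, set
$$\phi(x)=h(\Psi^{-1}(x)),\qquad w(x)=\sup_{t\ge1}\frac{LLt}{\phi(tx)}\in(0,\infty].$$
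Then $\phi\in\mathcal H$ and $\Psi^{-1}(x)=x^2/\phi(x)$. The function $w$ is nonincreasing and depends only on $h$. For comparison, the factor in front of $H(x)$ in (1.2) is $LLx/\phi(xLLx)$. We use the convention $0\cdot\infty=0$.

THEOREM 1. *Let $h\in\mathcal H$ and $0\le\alpha<\infty$. Then $\limsup_{n\to\infty}|S_n|/a_n=\alpha$ a.s. if and only if*
$$\mathbb EX=0,\qquad\mathbb E\Psi^{-1}(|X|)<\infty,\qquad\limsup_{x\to\infty}w(x)H(x)=\frac{\alpha^2}2. \tag{2.1}$$
*In this case the cluster set of $\{S_n/a_n\}$ is a.s. $[-\alpha,\alpha]$.*

For smooth $h$ the weight $w$ is easily computed.

COROLLARY 1. *Suppose that $h\in\mathcal H$ is continuously differentiable for large $x$, and let $\eta(x)=xh'(x)/h(x)$. Assume that $\eta(x)\to0$ and that, for some $C\ge1$ and all large $x$,*
$$\eta(x)\ge\frac1{CLx},\qquad C^{-1}\le\frac{\eta(y)}{\eta(x)}\le C\quad(x\le y\le x^2). \tag{2.2}$$
*Then $w(x)\sim\Psi^{-1}(x)x^{-2}\log(1/\eta(x))$, so this function may replace $w$ in (2.1).*

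We can also determine, for a given $h$, exactly which values are compatible with (1.2).

COROLLARY 2. *Let $h\in\mathcal H$ satisfy $h(x)/LLx\to\infty$, put $w_0(x)=\sup_{y\ge x}LLy/\phi(yLLy)$, and fix $0<\lambda<\infty$. As $X$ ranges over all variables satisfying (1.2), the a.s. values of $\limsup|S_n|/a_n$ form the interval*
$$\Big[\lambda\liminf_{x\to\infty}\sqrt{w(x)/w_0(x)},\ \ \lambda\limsup_{x\to\infty}\sqrt{w(x)/w_0(x)}\Big].$$

The next corollary answers the questions in [9]. Its first part concerns the functions for which they were asked.

COROLLARY 3. (i) *If $h(x)=\exp\{(Lx)^q\}$ with $0<q<1$, then (1.2) always implies $\limsup|S_n|/a_n=(1-q)^{1/2}\lambda$ a.s.*

(ii) *For each $0<q\le1$ there is one function $h\in\mathcal H_q$ for which every value in $[(1-q)^{1/2}\lambda,\lambda]$ occurs under (1.2).*

(iii) *If $h(x)=\exp\{Lx/LLx\}$, then (1.2) implies $S_n/a_n\to0$ a.s., although there are variables with $\limsup|S_n|/a_n=1$ a.s. Hence the converse in [9] fails for $q=1$.*

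The existence question has an answer in terms of moments alone.

THEOREM 2. *Let $\mathbb P\{X\ne0\}>0$. There is an $h\in\mathcal H$ with*
$$\limsup_{n\to\infty}|S_n|/\sqrt{nh(n)}=1\qquad\text{a.s.}$$
*if and only if $\mathbb EX=0$ and $\mathbb E|X|^p<\infty$ for all $0<p<2$. For $0\le q<1$, there is such an $h$ in $\mathcal H_q$ if and only if $\mathbb EX=0$ and $\mathbb EX^2\exp\{-(L|X|)^r\}<\infty$ for all $r>q$.*

We turn to Problem 2. For an arbitrary random variable $X$ set
$$Q(x)=\mathbb E(1\wedge X^2/x^2),\qquad d_m=\inf\{x>0:mQ(x)\le1\},$$
$$\Gamma_n=\max_{1\le m\le n}d_m\sqrt{2\,\frac nm\,LL\frac nm}. \tag{2.3}$$
The normalizing sequences we consider are those of the form
$$c_n=\sqrt{nh_n},\qquad0<h_1\le h_2\le\cdots. \tag{2.4}$$
Below, med denotes any median.

THEOREM 3. *Let $X$ be any real random variable and let $c_n$ satisfy (2.4). If $\sum\mathbb P\{|X|>c_n\}<\infty$, then*
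$$\limsup_{n\to\infty}\frac{|S_n|}{c_n}=\limsup_{n\to\infty}\frac{\Gamma_n\vee\operatorname{med}|S_n|}{c_n}\qquad\text{a.s.} \tag{2.5}$$
*If the series diverges, the left-hand side is a.s. infinite.*

REMARK 1. The proof shows that $\operatorname{med}|S_n|$ may be replaced in (2.5) by $n|\mathbb EXI\{|X|\le c_n\}|$. Under the assumptions stated before (1.4), Lemma 1 of [9] gives $\mathbb E|S_n|=o(c_n)$. The critical value of the series in (1.4) is therefore simply $\alpha_0=\limsup\Gamma_n/c_n$.

Now let $X$ take values in a real separable Banach space $B$ with dual unit ball $B_1^*$. Put
$$H(x)=\sup_{f\in B_1^*}\mathbb Ef^2(X)I\{\|X\|\le x\},\qquad Q(x)=\sup_{f\in B_1^*}\mathbb E(1\wedge f^2(X)/x^2),$$
and define $d_m$ and $\Gamma_n$ as before. Write
$$A=\limsup_{n\to\infty}\frac{\|S_n\|}{c_n},\qquad\Lambda=\limsup_{n\to\infty}\frac{\Gamma_n}{c_n},\qquad\beta=\limsup_{n\to\infty}\frac{\operatorname{med}\|S_n\|}{c_n}.$$
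By the zero–one law, $A$ is a.s. constant. Finally, let $M_n=\max_{m\le n}\|S_m\|/\sqrt m$ be the maximum studied, in the real case, by Darling and Erdős [5].

THEOREM 4. *Let $c_n$ satisfy (2.4). Then $A=\infty$ unless*
$$\sum_{n=1}^\infty\mathbb P\{\|X\|>c_n\}<\infty. \tag{2.6}$$
*Under (2.6) the following statements hold.*

(a) $A=\limsup_{n\to\infty}\sqrt n\,\operatorname{med}(M_n)/c_n$.

(b) *$A\ge\Lambda\vee\beta$, and $A$ is finite if and only if $\Lambda\vee\beta$ is finite.*

(c) *$A=\Lambda\vee\beta$ if $B$ has type 2, or if $(S_n-z_n)/c_n\to0$ in probability for some $z_n\in B$.*

REMARK 2. Part (a) belongs to the tradition of reducing almost sure statements in Banach spaces to statements in probability [6, 16, 17]. Under the assumptions stated before (1.4), Section 4 of [10] places $A$ between $\alpha_0\vee\beta_0$ and $\alpha_0+\beta_0$, where $\beta_0=\limsup\mathbb E\|S_n\|/c_n$. Part (a) gives the exact value in all cases, though less explicitly than (c). Example 3 shows that the additional assumption in (c) cannot be omitted.

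## 3. Proofs of Theorems 3 and 4.

Theorem 3 is the case $B=\mathbb R$ of Theorem 4, so we only prove the latter. We use three known inequalities, and $C$ denotes a constant that may change from line to line.

**Fact A** ([3], Proposition 1 and Theorem 2). Let $Z$ be a bounded function of independent variables $Y_1,\ldots,Y_n$. Let $Z_i$ be its value when $Y_i$ is replaced by an independent copy, and put $V^+=\mathbb E[\sum_i(Z-Z_i)_+^2\mid Y_1,\ldots,Y_n]$. Then
$$\operatorname{Var}Z\le\tfrac12\sum_i\mathbb E(Z-Z_i)^2,\qquad\mathbb E(Z-\mathbb EZ)_+^4\le C\,\mathbb E(V^+)^2,$$
with an absolute constant $C$.

**Fact B** (the Fuk–Nagaev inequality of [10], Section 3). Let $Y_1,\ldots,Y_m$ be independent mean-zero $B$-valued variables with finite third moments, and let $s^2=\sup_{f\in B_1^*}\sum_i\mathbb Ef^2(Y_i)$. For $\theta>1$ and $t>0$,
$$\mathbb P\Big\{\max_{k\le m}\Big\|\sum_{i\le k}Y_i\Big\|\ge2\mathbb E\Big\|\sum_{i\le m}Y_i\Big\|+t\Big\}\le\exp\Big(-\frac{t^2}{2\theta s^2}\Big)+\frac{C_\theta}{t^3}\sum_{i\le m}\mathbb E\|Y_i\|^3.$$

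**Fact C** (the nonuniform Berry–Esseen bound [1]). For independent mean-zero real $Y_i$ with total variance $s^2>0$, a standard normal $\zeta$ and $t>0$,
$$\Big|\mathbb P\Big\{\sum_iY_i>t\Big\}-\mathbb P\{s\zeta>t\}\Big|\le Ct^{-3}\sum_i\mathbb E|Y_i|^3,$$
with an absolute constant $C$.

The function $Q$ is nonincreasing and tends to zero, while $x^2Q(x)$ is nondecreasing. Hence $Q$ is continuous, and $mQ(d_m)=1$ whenever $d_m>0$. It follows that $v_m:=d_m^2/m$ equals $d_m^2Q(d_m)$ in that case, and that $v_m$ is nondecreasing. If $X\not\equiv0$, then $v_m>0$ for large $m$.

We first dispose of the easy cases. For each integer $k\ge1$ we have $c_{k^2n}\ge kc_n$. If (2.6) fails, then $\sum\mathbb P\{\|X\|>kc_n\}=\infty$ for all $k$. So $\limsup\|X_n\|/c_n=\infty$ a.s., and $A=\infty$.

If $X\equiv0$, there is nothing to prove. If $X\not\equiv0$ and $h_n$ is bounded, choose $f\in B_1^*$ with $f(X)\not\equiv0$. The Hartman–Wintner LIL and its converse give $\limsup|f(S_n)|/\sqrt n=\infty$ a.s. Thus $M_n\to\infty$ a.s., and $A$, $\Lambda$ and the right-hand side of (a) are all infinite.

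From now on we assume (2.6) and $h_n\to\infty$. Put
$$X_i'=X_iI\{\|X_i\|\le c_i\},\quad\mu_i=\mathbb EX_i',\quad\rho_i=\mathbb E\|X_i'\|^2,\quad S_n'=\sum_{i\le n}X_i',\quad T_n=S_n'-\mathbb ES_n'.$$
By the Borel–Cantelli lemma, $\sup_n\|S_n-S_n'\|<\infty$ a.s. Let $p_j=\mathbb P\{c_{j-1}<\|X\|\le c_j\}$, with $c_0=0$. Condition (2.6) says that $\delta_n:=\sum_{j>n}jp_j$ is finite and tends to zero. In particular, $n\mathbb P\{\|X\|>c_n\}\to0$.

For $\theta>1$ and large $k$, set $N_k=\max\{n:h_n\le\theta^k\}$. Since $N_k\ge j$ if and only if $\theta^k\ge h_j$, we have
$$\sum_{k:N_k\ge j}\theta^{-sk}\le Ch_j^{-s},\qquad s=1,2. \tag{3.1}$$

LEMMA 1. *We have*
$$\sum_i\mathbb E\|X_i'\|^4/c_i^4\le\sum_i\mathbb E\|X_i'\|^3/c_i^3<\infty, \tag{3.2}$$
$$\sum_k\rho_{N_k}\theta^{-k}<\infty,\qquad H(c_n)\le\rho_n=o(h_n). \tag{3.3}$$
*There is a sequence $\varepsilon_m\to0$ such that, for $m\le n$,*
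$$\|\mu_m-\mu_n\|\le\delta_m\sqrt{h_n/m},\qquad\|\mathbb ES_m'-m\mu_n\|\le\varepsilon_m\sqrt{mh_n}. \tag{3.4}$$
*For any $z_n\in B$,*
$$\big(\|S_n-z_n\|-\mathbb E\|S_n'-z_n\|\big)/c_n\to0\quad\text{in probability.} \tag{3.5}$$

PROOF. The second series in (3.2) is at most $\sum_jp_j\sum_{i\ge j}(j/i)^{3/2}\le3\delta_0$. Since $\rho_n\le\sum_{j\le n}jh_jp_j$, relation (3.1) bounds the series in (3.3) by $C\delta_0$. For $N_{k-1}<n\le N_k$ we have $\rho_n/h_n\le\rho_{N_k}\theta^{1-k}$, which gives the rest of (3.3).

Next,
$$\|\mu_m-\mu_n\|\le\sum_{m<j\le n}\sqrt{jh_n}\,p_j\le\delta_m\sqrt{h_n/m}.$$
Summing this estimate gives (3.4) with $\varepsilon_m=m^{-1/2}\sum_{i\le m}\delta_ii^{-1/2}$.

Finally, Fact A gives $\operatorname{Var}\|S_n'-z_n\|\le2n\rho_n=o(c_n^2)$ (compare [6]), and (3.5) follows. □

For any nonnegative nondecreasing sequence $y_m$,
$$\limsup_{n\to\infty}\max_{m\le n}\frac{y_mLL(n/m)}{h_n}=\lim_{M\to\infty}\sup_{M\le m\le n}\frac{y_mLL(n/m)}{h_n}. \tag{3.6}$$
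Indeed, for fixed $M$ the numerators with $m\le M$ are at most $y_MLLn$, and $LLn\sim LL(n/M)$. This gives one inequality, and the other is obvious. By definition, $\Lambda^2$ is the value of (3.6) for $y_m=2v_m$.

LEMMA 2. *$\Lambda^2$ is also the value of (3.6) for $y_m=2H(c_m)$.*

PROOF. Call this value $\Lambda_1^2$. If $d_m>0$, then
$$1=mQ(d_m)\le H(c_m)/v_m+m\mathbb P\{\|X\|>c_m\}.$$
Thus $v_m\le(1+o(1))H(c_m)$, and $\Lambda\le\Lambda_1$.

Conversely, let $0<\alpha<\Lambda_1$. There is a sequence of pairs $m\le n$, with $m\to\infty$, such that
$$2H(c_m)LLR>\alpha^2h_n,\qquad R:=n/m. \tag{3.7}$$
By (3.3), $R\to\infty$ along these pairs. Let $l=\lceil\sqrt{mn}\,\rceil$. Eventually
$$lQ(c_m)\ge\frac{lH(c_m)}{mh_m}\ge\frac{\alpha^2\sqrt R}{2LLR}>1.$$
Hence $d_l\ge c_m$, and so $v_l\ge c_m^2Q(c_m)\ge H(c_m)$. As $LL(n/l)\sim LLR$, we obtain $\Lambda\ge\alpha$. □

*Part 1 (proof of (a)).* Because $h_n\nearrow\infty$, we have $A=\limsup M_n/\sqrt{h_n}$ a.s. Therefore
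$$A\ge A':=\limsup_{n\to\infty}\operatorname{med}(M_n)/\sqrt{h_n}.$$
For the reverse inequality, let $M_n'=\max_{m\le n}\|S_m'\|/\sqrt m$. Note that $\sup_n|M_n-M_n'|<\infty$ a.s.

We apply Fact A to $Z=M_n'$. Let $m^*$ be the first index at which this maximum is attained. Replacing $X_i'$ by an independent copy $X_i''$ cannot decrease $Z$ if $i>m^*$. If $i\le m^*$, it decreases $Z$ by at most $\|X_i'-X_i''\|/\sqrt{m^*}$.

Put $\xi_i=\|X_i'\|^2-\rho_i$ and $W_m=\sum_{i\le m}\xi_i/i$. Summation by parts gives $m^{-1}\sum_{i\le m}\xi_i=W_m-m^{-1}\sum_{i<m}W_i$. Consequently
$$V^+\le\frac2{m^*}\sum_{i\le m^*}(\|X_i'\|^2+\rho_i)\le4\rho_n+4\max_{m\le n}|W_m|.$$
Fact A and Doob's $L^2$ inequality now yield
$$\mathbb E(M_n'-\mathbb EM_n')_+^4\le Ce_n,\qquad e_n:=\rho_n^2+\sum_{i\le n}i^{-2}\mathbb E\|X_i'\|^4. \tag{3.8}$$
By (3.1)–(3.3),
$$\sum_ke_{N_k}\theta^{-2k}\le\sum_k(\rho_{N_k}\theta^{-k})^2+C\sum_i\mathbb E\|X_i'\|^4/c_i^4<\infty. \tag{3.9}$$
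Since $e_n$ is nondecreasing, this implies $e_n=o(h_n^2)$. Hence
$$\mathbb E|M_n'-\mathbb EM_n'|=2\mathbb E(M_n'-\mathbb EM_n')_+=o(\sqrt{h_n}).$$
It follows that the medians of both $M_n$ and $M_n'$ equal $\mathbb EM_n'+o(\sqrt{h_n})$.

By (3.8) and (3.9), $(M_{N_k}'-\mathbb EM_{N_k}')_+\theta^{-k/2}\to0$ a.s. As $h_{N_k}\le\theta^k$, we get $\limsup_kM_{N_k}'\theta^{-k/2}\le A'$ a.s. For $N_{k-1}<n\le N_k$ we have $M_n'/\sqrt{h_n}\le M_{N_k}'\theta^{-(k-1)/2}$. Thus $A\le\sqrt\theta A'$, and letting $\theta\searrow1$ proves (a).

*Part 2 (the lower bound).* By (3.5), $\beta=\limsup\mathbb E\|S_n'\|/c_n$. If $\beta<\infty$, then (3.4) with $m=n$ shows that $D:=\sup_nn\|\mu_n\|/c_n$ is finite. A second use of (3.4) gives, for $i\le n$,
$$\|\mu_i\|\le(D+\delta_0)\sqrt{h_n/i},\qquad\|\mathbb ES_i'\|\le\big(D\sqrt{i/n}+\varepsilon_i\big)\sqrt{ih_n}. \tag{3.10}$$

Clearly $\beta\le A$. To prove $\Lambda\le A$ we may assume $A<\infty$, so that (3.10) holds. As in Lemma 8 of [9], we exploit one large value of $H$ over a long subsequent time interval.

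Let $0<\alpha<\Lambda$ and take pairs $(m,n)$ as in (3.7). Asymptotic statements below refer to this sequence of pairs. For each pair choose $f\in B_1^*$ with $2\mathbb Ef^2(X_m')LLR>\alpha^2h_n$. Fix an integer $b\ge2$ and numbers $0<\alpha_2<\alpha_1<\alpha\sqrt{1-1/b}$. Let
$$\mathcal J=\{j:mR^{1/3}\le b^{j-1}<b^j\le mR^{2/3}\}.$$
This set has asymptotically $(\log R)/(3\log b)$ elements.

By (3.10), uniformly for $mR^{1/3}\le i\le n$,
$$\operatorname{Var}f(X_i')\ge\mathbb Ef^2(X_m')-Ch_nR^{-1/3}\ge(1-o(1))\frac{\alpha^2h_n}{2LLR}.$$
For $j\in\mathcal J$ put $U_j=f(T_{b^j}-T_{b^{j-1}})$ and $t_j=\alpha_1\sqrt{b^jh_n}$, so that $t_j\ge\alpha_1c_{b^j}$. There is a fixed $\kappa<1$ such that eventually $t_j^2/\operatorname{Var}U_j\le2\kappa LLR$ for all $j\in\mathcal J$. Fact C gives
$$\sum_{j\in\mathcal J}\mathbb P\{U_j>t_j\}\ge|\mathcal J|\,\mathbb P\{\zeta>\sqrt{2\kappa LLR}\}-C\sum_{i=1}^\infty\mathbb E\|X_i'\|^3/c_i^3.$$
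The first term is of order $(\log R)^{1-\kappa}(LLR)^{-1/2}$, so the right-hand side tends to infinity.

By (3.10), $\|\mathbb ES'_{b^j}\|+\|\mathbb ES'_{b^{j-1}}\|=o(t_j)$ uniformly in $j\in\mathcal J$. So eventually $U_j>t_j$ implies $\|S'_{b^j}-S'_{b^{j-1}}\|>\alpha_2c_{b^j}$. We conclude that
$$\sum_{j=1}^\infty\mathbb P\{\|S'_{b^j}-S'_{b^{j-1}}\|>\alpha_2c_{b^j}\}=\infty.$$
These events are independent, so infinitely many of them occur a.s. Since $c_{b^{j-1}}\le b^{-1/2}c_{b^j}$, it follows that $\alpha_2\le(1+b^{-1/2})A$. Letting $\alpha_2\nearrow\alpha\sqrt{1-1/b}$, then $b\to\infty$ and $\alpha\nearrow\Lambda$, we obtain $\Lambda\le A$.

*Part 3 (the upper bound).* Assume $\Lambda\vee\beta<\infty$ and let $\nu=\limsup\mathbb E\|T_n\|/c_n$. Then $\nu\le2\beta$.

Under either assumption in (c) we have $\nu=0$. In a type 2 space this holds because $\mathbb E\|T_n\|^2\le Cn\rho_n=o(c_n^2)$. Under the other assumption it follows from (3.5) and $\mathbb E\|T_n\|\le2\mathbb E\|S_n'-z_n\|$.

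Fix $\theta>1$, $\alpha>\Lambda$ and $\nu_1>\nu$. By Lemma 2 and $h_n\to\infty$, we have for large $n$ and all $m\le n$,
$$2H(c_m)LL(n/m)\le\alpha^2h_n,\qquad\mathbb E\|T_m\|\le\nu_1\sqrt{mh_n}.$$
Fact B, with $s^2\le mH(c_m)$ and $t=\theta\alpha\sqrt{mh_n}$, then gives
$$\mathbb P\Big\{\max_{i\le m}\|T_i\|\ge(\theta\alpha+2\nu_1)\sqrt{mh_n}\Big\}\le(L(n/m))^{-\theta}+\frac C{(mh_n)^{3/2}}\sum_{i\le m}\mathbb E\|X_i'\|^3. \tag{3.11}$$

Let $J$ be any integer so large that $\sum_{j\ge J}(j\log\theta)^{-\theta}<1/8$. Sum (3.11) over $m=m_j:=\lfloor n\theta^{-j}\rfloor$, where $j\ge J$ and $m_j\ge1$. The first terms on the right contribute less than $1/8$. Since $\sum_{j:m_j\ge i}m_j^{-3/2}\le Ci^{-3/2}$, the second terms contribute at most
$$Ch_n^{-3/2}\sum_{i\le n}i^{-3/2}\mathbb E\|X_i'\|^3,$$
which tends to zero by (3.2) and Kronecker's lemma.

Every positive integer $i\le n\theta^{-J}$ satisfies $i\le m_j\le\theta i$ for some $j\ge J$. Hence for large $n$, with probability at least $3/4$,
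$$\|T_i\|\le\sqrt\theta\,(\theta\alpha+2\nu_1)\sqrt{ih_n}\qquad\text{for all }i\le n\theta^{-J}.$$
By Doob's inequality, $\max_{i\le n}\|T_i\|\le8\nu_1c_n$ with probability at least $7/8$. On this event $\|T_i\|\le8\nu_1\theta^{J/2}\sqrt{ih_n}$ for $n\theta^{-J}<i\le n$.

It remains to add the means. By (3.10) and $h_n\to\infty$,
$$\max_{i\le n\theta^{-J}}\|\mathbb ES_i'\|/\sqrt{ih_n}\le D\theta^{-J/2}+o(1).$$
For $n\theta^{-J}<i\le n$ we have, uniformly, $\|\mathbb ES_i'\|/\sqrt{ih_n}\le\mathbb E\|S_i'\|/c_i\le\beta+o(1)$.

These estimates hold together with probability at least $5/8$, so they bound the median of $M_n'$. By Part 1,
$$A\le\max\big\{\sqrt\theta\,(\theta\alpha+2\nu_1)+D\theta^{-J/2},\ \ \beta+8\nu_1\theta^{J/2}\big\}.$$
Thus $A<\infty$, which completes (b). If $\nu=0$, let $\nu_1\searrow0$, then $J\to\infty$, and finally $\theta\searrow1$ and $\alpha\searrow\Lambda$. This gives $A\le\Lambda\vee\beta$ and proves (c). □

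## 4. Proofs of Theorems 1 and 2.

Monotonicity and Potter's bounds ([2], Theorem 1.5.6) give $\sqrt s\le\Psi(st)/\Psi(t)\le2s$ for large $t$ and all $s\ge1$. We shall combine this with the elementary estimate
$$|LLz-LLs|\le1\qquad\text{if }s\ge1\text{ and }\sqrt s\le z\le es. \tag{4.1}$$

PROOF OF THEOREM 1. If $h$ is bounded, then $w\equiv\infty$, and both conditions mean that $X\equiv0$ and $\alpha=0$. So let $h(x)\to\infty$.

The condition $\mathbb E\Psi^{-1}(|X|)<\infty$ is (2.6) for $c_n=a_n$, and it implies $\mathbb E|X|<\infty$. If it fails, or if it holds and $\mathbb EX\ne0$, the lim sup is infinite by Theorem 3 or by the strong law. Otherwise the assumptions stated before (1.4) hold for $a_n$. By Remark 1 the lim sup equals $\Lambda$, and by Theorem 3 of [9] the cluster set is $[-\Lambda,\Lambda]$.

By Lemma 2 and the definition of $w$, it remains to show that
$$\lim_{M\to\infty}\sup_{M\le m\le n}\frac{H(a_m)LL(n/m)}{h(n)}=\lim_{M\to\infty}\sup_{M\le x\le y}\frac{H(x)LL(y/x)}{\phi(y)}.$$
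Since $H(a_m)=o(h(m))$, adding 1 to the iterated logarithm on the left does not change the limit, and neither does subtracting 1.

Taking $x=a_m$, $y=a_n$ and using (4.1), we see that the left side is at most the right side. Conversely, given large $x\le y$, choose $m\le n$ with $a_{m-1}<x\le a_m$ and $a_{n-1}<y\le a_n$. Then $H(x)\le H(a_m)$ and $\phi(y)\ge h(n-1)\sim h(n)$. Also $y/x\le en/m$, so $LL(y/x)\le LL(n/m)+1$. This gives the reverse inequality. □

PROOF OF COROLLARY 1. Let $x=\Psi(t)$, $u=\log t$ and $T=1/\eta(t)$. By (4.1), $w(x)$ differs by at most $1/h(t)$ from
$$\sup_{r\ge0}\frac{Lr}{h(te^r)}. \tag{4.2}$$
For $r\ge T$, condition (2.2) gives $r\eta(te^r)\ge1/(2C)$: use its second part if $r\le u$ and its first part if $r>u$. The logarithmic derivative of the ratio in (4.2) is $1/(r\log r)-\eta(te^r)$, which is therefore negative for $r\ge T$ once $t$ is large. So (4.2) is at most $(\log T)/h(t)$.

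On the other hand, $r=T/\log T$ satisfies $r\le u$ for large $t$, and hence $h(te^r)\le h(t)e^{C/\log T}$. Since $Lr\sim\log T$, we get $w(x)\sim(\log T)/h(t)$. Finally, $h(t)=\phi(x)$, and $x\le t\le x^2$ for large $t$, so that $\log T\sim\log(1/\eta(x))$. □

PROOF OF COROLLARY 2. For large $x$ we have $\phi(x)\ge h(x)$. So $LLt/\phi(tx)\to0$ as $t\to\infty$, uniformly in $x\ge1$. It follows that $w$ is finite and continuous on $[1,\infty)$. The function $w_0$ is also continuous, and it decreases to zero.

As $H$ is nondecreasing, the last condition in (1.2) is equivalent to $\limsup2w_0H=\lambda^2$. Theorem 1 now shows that every possible value lies in the stated interval.

By continuity, each point of the interval has the form $\lambda\sqrt\kappa$, where $w(x_k)/w_0(x_k)\to\kappa$ for some $x_k\nearrow\infty$. Put $V_k=\lambda^2/(2w_0(x_k))$ and $V_0=0$. Potter's bounds give
$$\phi(x)w_0(x)\ge\phi(x)LLx/\phi(xLLx)\to\infty.$$
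After passing to a subsequence we may thus assume that $\sum V_k/\phi(x_k)<\infty$ and $\sum V_k/x_k^2\le1$.

Let $X$ take each of the values $\pm x_k$ with probability $(V_k-V_{k-1})/(2x_k^2)$, and the value 0 otherwise. Then $\mathbb E\Psi^{-1}(|X|)<\infty$, $\mathbb EX=0$, and $H=V_k$ on $[x_k,x_{k+1})$. Since $w_0$ and $w$ are nonincreasing, $\limsup2w_0H=\lambda^2$ and $\limsup2wH=\kappa\lambda^2$. Theorem 1 completes the proof. □

PROOF OF COROLLARY 3. Suppose that $h$ is as in Corollary 1 and also $\eta(x)LLLx\to0$. With $t=\Psi^{-1}(x)$ we have $\Psi^{-1}(xLLx)\le t(LLx)^2$, and (2.2) gives $\phi(xLLx)\sim\phi(x)$. Hence $LLx/\phi(xLLx)\sim LLt/h(t)$. The last function is eventually decreasing, again by (2.2). Therefore $w_0(x)\sim LLx/\phi(x)$, and
$$\frac{w(x)}{w_0(x)}\sim\frac{\log(1/\eta(x))}{LLx}. \tag{4.3}$$

(i) Here $\eta(x)=q(Lx)^{q-1}$, so the ratio (4.3) tends to $1-q$. Apply Theorem 1.

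(ii) Set $h(x)=\exp\int_1^{x\vee1}\eta(s)s^{-1}\,ds$, where
$$\eta(x)=\frac1{Lx}+\frac{(Lx)^{-\kappa(x)}}{LLx},\qquad\kappa(x)=1-q\sin^2(LLLx).$$
Then $\eta(x)LLLx\to0$ and $1/Lx\le\eta(x)\le2(Lx)^{q-1}$. Thus $h\in\mathcal H_q$ and $h(x)/LLx\to\infty$. The second part of (2.2) holds because $y\sin^2(\log y)$ has a bounded derivative. The ratio (4.3) is $\kappa(x)+o(1)$, and its limit points fill $[1-q,1]$. Apply Corollary 2; the case $\lambda=0$ is trivial.

(iii) Now $\eta(x)\sim1/LLx$, so the ratio (4.3) tends to zero. This proves the first claim. Since $w\to0$ and $\phi w\to\infty$, the construction in the proof of Corollary 2 also works with $V_k=1/(2w(x_k))$. It produces a variable satisfying (2.1) with $\alpha=1$. □

PROOF OF THEOREM 2. *Necessity.* Theorem 1 gives $\mathbb EX=0$ and $\mathbb EX^2/\phi(|X|)<\infty$. Since $\phi$ is slowly varying, all moments of order below 2 are finite.

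Suppose that $h\in\mathcal H_q$ and $q<r<1$. Choose $\tau$ with $1-r<\tau<1-q$. For large $u$, the function $\log h(e^u)$ increases by at most 1 between $u$ and $u+u^\tau$. It is therefore $O(u^{1-\tau})$. As $\phi(x)\le h(x^2/h(0))$, we get $\phi(x)\le\exp\{(Lx)^r\}$ for large $x$, which is what we need.

*Sufficiency.* We treat $0\le q\le1$ together. For $u\ge0$ and $k\ge1$, let $g_k(u)=e^{-k^2}u$ if $q=1$. If $q<1$, let $g_k(u)=u^{r_k}$, where $r_k<1$ decreases strictly to $q$. Each $g_k$ is concave and increasing, and $g_k(u)-g_{k+1}(u)\to\infty$ as $u\to\infty$.

Put $V(u)=H(e^u)$. The moment assumption gives $V=O(e^{g_{k+1}})$, so $Ve^{-g_k}\to0$ for every $k$. This function is upper semicontinuous, so it attains its maximum on each half-line. We can thus choose $u_k\ge k$ with $V(u_k)>0$, $g_k'(u_k)\le e^{-k^2}$ and
$$V(u)\le V(u_k)\exp\{g_k(u)-g_k(u_k)\},\qquad u\ge u_k. \tag{4.4}$$
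Define
$$\overline V(u)=\sup_{0\le s\le u}2V(s)L(u-s),\qquad E_k(u)=\exp\{2(g_k(u)-g_k(u_k))_+\},$$
$$s_k=\sup_{u\ge u_k}\frac{\overline V(u)}{E_k(u)},\qquad\psi(u)=\inf_ks_kE_k(u).$$
The numbers $s_k$ are finite because $\overline V(u)\le2V(u)Lu$. Evaluating the ratio at $u=u_k+e^{k^2}$ gives
$$s_k\ge2e^{-2}k^2V(u_k). \tag{4.5}$$
In particular $s_k\to\infty$, so the infimum defining $\psi$ is locally a finite minimum. Thus $\psi$ is positive, locally Lipschitz and increases to infinity. Also $(\log\psi)'\le2/e<1$ a.e.

Since $E_{k+1}/E_k\to0$, no fixed index attains the minimum for large $u$. For each $k$ we therefore have $(\log\psi)'(u)\le2g_k'(u)$ for almost all large $u$.

Let $\phi(x)=\psi(\log(x\vee1))$ and $N(x)=x^2/\phi(x)$. Then $1\le d\log N/d\log x\le2$ a.e., so $N$ is an increasing bijection of $[0,\infty)$. Put $h=\phi\circ N^{-1}$. Then $\Psi^{-1}=N$, so $\phi$ is the function associated with $h$ in Section 2. For each $k$ and almost all large $t$,
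$$\frac{d\log h(t)}{d\log t}\le2g_k'\big(\tfrac12\log t\big).$$
This shows that $h\in\mathcal H_q$.

We now verify (2.1). By (4.4), $1/E_k\le V^2(u_k)/V^2$ on $(u_k,\infty)$. Moreover $\int_{(u_k,\infty)}V^{-2}\,dV\le1/V(u_k)$. Using (4.5), we obtain
$$\mathbb E\Psi^{-1}(|X|)I\{|X|>1\}=\int_{(0,\infty)}\frac{dV}\psi\le\sum_k\frac1{s_k}\int_{(0,\infty)}\frac{dV}{E_k}\le\sum_k\frac{2V(u_k)}{s_k}<\infty.$$

As $\overline V$ is nondecreasing and $E_k=1$ on $[0,u_k]$, we have $s_kE_k\ge\overline V$ everywhere. Hence $\psi\ge\overline V$. On the other hand, $\sup_{u\ge u_k}\overline V(u)/\psi(u)\ge1$ by the choice of $s_k$. So $\limsup\overline V/\psi=1$.

Finally, $2w(e^s)H(e^s)=\sup_{u\ge s}2V(s)L(u-s)/\psi(u)$. The argument for (3.6) therefore gives $\limsup2wH=\limsup\overline V/\psi=1$. Theorem 1 applies with $\alpha=1$. □

## 5. Further examples.

We begin with the distribution discussed in [9, 11, 19].

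EXAMPLE 1. Let $X$ have density $|x|^{-3}I\{|x|\ge1\}$. Then $Q(x)=(1+2\log x)/x^2$ for $x\ge1$, so $d_m^2\sim mLm$. It follows that $\Gamma_n^2\sim2nLnLLn$; for the lower estimate take $m=\lceil n\exp\{-Ln/LLn\}\rceil$ in (2.3). By Theorem 3 and Remark 1, for every positive nondecreasing $h$ with $\sum\mathbb P\{|X|>\sqrt{nh(n)}\}<\infty$,
$$\limsup_{n\to\infty}\frac{|S_n|}{\sqrt{nh(n)}}=\limsup_{n\to\infty}\Big(\frac{2LnLLn}{h(n)}\Big)^{1/2}\qquad\text{a.s.}$$
The oscillating normalization found in Section 5 of [9] is one instance.

The next example shows that the monotonicity in (2.4) cannot be dropped, even for bounded variables and slowly varying $h$.

EXAMPLE 2. Let $X=\pm1$ with equal probabilities. Suppose that some sequence $\Gamma_n^*$ satisfies $\limsup|S_n|/c_n=\limsup\Gamma_n^*/c_n$ a.s. for all increasing $c_n$ with $c_n/\sqrt n$ slowly varying.

Put $\ell_n=\sqrt{2nLLn}$. By the classical LIL, $\Gamma_{n_k}^*\sim\ell_{n_k}$ along some subsequence. We may assume that the intervals $I_k=[e^{-k}n_k,e^kn_k]$, $k\ge2$, are disjoint and that $LL(e^{-k}n_k)\ge e^{4k}$. Kolmogorov's inequality gives
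$$\mathbb P\Big\{\max_{n\in I_k}|S_n|/\ell_n>e^{-k/2}\Big\}\le e^{-k}.$$
So $S_n/\ell_n\to0$ a.s. along $\bigcup I_k$.

Define $c_n=2^{-1+|\log(n/n_k)|/k}\ell_n$ for $n\in I_k$, and $c_n=\ell_n$ otherwise. This sequence is increasing and $c_n/\sqrt n$ is slowly varying. But $\limsup|S_n|/c_n=1$ a.s., whereas $\limsup\Gamma_n^*/c_n\ge2$. Hence no such $\Gamma_n^*$ exists.

Our last example shows that $A$ can exceed $\Lambda\vee\beta$ in a general Banach space. Compare the discussion of the lower bound in the introduction of [10].

EXAMPLE 3. Let $B=\mathbb R\times c_0$ with norm $|x|+\|y\|_\infty$. Let $\epsilon_0,\epsilon_1,\ldots$ be independent symmetric signs, and set
$$X=\big(2\epsilon_0,(t_j\epsilon_j)_{j\ge1}\big),\qquad t_j=(LLLj/Lj)^{1/2},\qquad c_n=\sqrt{nLLn}.$$
The $t_j$ decrease from 1 to 0. Thus $X$ is bounded and $\sup_{f\in B_1^*}\mathbb Ef^2(X)=5$, which gives $\Lambda=\sqrt{10}$.

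Let $S_n^{(j)}$ be the sum of the first $n$ copies of $\epsilon_j$. Hoeffding's inequality gives
$$\mathbb P\{|S_n^{(j)}|>3\sqrt{nLj}\text{ for some }j\ge1\}\le2\sum_{j\ge1}e^{-9Lj/2}<1/4.$$
For $j\le e^n$ we have $t_j\le(LLn/Lj)^{1/2}$, and for $j>e^n$ we have $t_j|S_n^{(j)}|\le nt_j\le c_n$. Since also $S_n^{(0)}/c_n\to0$ in probability, $\beta\le3$.

On the other hand, $\sum_n(1-2^{-n})^{\lfloor e^n\rfloor}<\infty$. So a.s., for all large $n$, some $1\le j\le e^n$ has $S_n^{(j)}=n$, and then $t_jS_n^{(j)}\ge c_n$. Applying the classical LIL to the first coordinate, we find that
$$A\ge2\sqrt2+1>\sqrt{10}=\Lambda\vee\beta.$$

## REFERENCES

[1] Bikelis, A. (1966). Estimates of the remainder term in the central limit theorem. *Litovsk. Mat. Sb.* **6** 323–346.

[2] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[3] Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* **33** 514–560.

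[4] Bulinskii, A. V. (1977). On normalization in the law of the iterated logarithm. *Theory Probab. Appl.* **22** 398–399.

[5] Darling, D. A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* **23** 143–155.

[6] de Acosta, A. (1981). Inequalities for $B$-valued random vectors with applications to the strong law of large numbers. *Ann. Probab.* **9** 157–161.

[7] Einmahl, U. (2007). A generalization of Strassen's functional LIL. *J. Theoret. Probab.* **20** 901–915.

[8] Einmahl, U. and Kuelbs, J. (2014). Cluster sets for partial sums and partial sum processes. *Ann. Probab.* **42** 1121–1160.

[9] Einmahl, U. and Li, D. (2005). Some results on two-sided LIL behavior. *Ann. Probab.* **33** 1601–1624.

[10] Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in Banach space. *Trans. Amer. Math. Soc.* **360** 6677–6693.

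[11] Feller, W. (1968). An extension of the law of the iterated logarithm to variables without variance. *J. Math. Mech.* **18** 343–356.

[12] Hartman, P. and Wintner, A. (1941). On the law of the iterated logarithm. *Amer. J. Math.* **63** 169–176.

[13] Kesten, H. (1972). Sums of independent random variables—without moment conditions. *Ann. Math. Statist.* **43** 701–732.

[14] Klass, M. J. (1976, 1977). Toward a universal law of the iterated logarithm I, II. *Z. Wahrsch. Verw. Gebiete* **36** 165–178; **39** 151–165.

[15] Klesov, O. and Rosalsky, A. (2001). A nonclassical law of the iterated logarithm for i.i.d. square integrable random variables. *Stochastic Anal. Appl.* **19** 627–641.

[16] Kuelbs, J. and Zinn, J. (1979). Some stability results for vector valued random variables. *Ann. Probab.* **7** 75–84.

[17] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

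[18] Martikainen, A. I. (1985). Criteria of strong convergence of normed sums of independent random variables and their applications. *Theory Probab. Appl.* **29** 519–533.

[19] Pruitt, W. E. (1981). General one-sided laws of the iterated logarithm. *Ann. Probab.* **9** 1–48.

[20] Strassen, V. (1966). A converse to the law of the iterated logarithm. *Z. Wahrsch. Verw. Gebiete* **4** 265–268.
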